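\documentclass[a4paper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title[Harder-Narasimhan filtrations in parallel]{The parallel complexity of Harder-Narasimhan filtrations for representations of quivers}
\author{Claude}
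\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M$ be a representation of a finite quiver over any field, with oriented cycles allowed. Let $W$ bound the weights that define the slope, and let $\ell$ be the size of the input, with the weights written in binary. We compute the Harder-Narasimhan filtration of $M$ deterministically with $\ell^{O(1)}$ field operations, arranged in $O(1+\log W/\log\ell)$ parallel rounds of determinants and inversions. Over an algebraically closed field the same bounds hold for Kempf's maximally destabilizing one parameter subgroups. Conversely, every computation with $T$ such rounds can be read off from one Harder-Narasimhan filtration with weights $\ell^{O(T)}$. Over an infinite field our number of rounds is optimal up to a constant factor, even for deciding semistability.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

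The purpose of this paper is to determine how many steps in the computation of a Harder-Narasimhan filtration have to be carried out one after another. Let $M$ be a nonzero representation of a finite quiver $Q$ over a field $k$, and let $n$ be its total dimension. Two integer weights $\Theta,\kappa$, with $\kappa$ positive, define a slope $\mu=\Theta/\kappa$ and hence a Harder-Narasimhan filtration of $M$. We fix an integer $W\geq2$ that bounds all $|\Theta(v)|$ and $\kappa(v)$, and we measure the input by
$$\ell=n+|Q_0|+|Q_1|+\lceil\log_2W\rceil .$$

Cheng \cite{Che21} gave a deterministic algorithm for this filtration when $Q$ is acyclic and $k$ is infinite. Its cost is polynomial in $n$, in $W$, and in the number of paths of $Q$. It repeatedly finds a subrepresentation of largest weight, called a witness to the discrepancy. For that task it relies on the reductions of Chindris and Kline \cite{CK21} and Huszar \cite{Hus21} to the noncommutative rank algorithm of Ivanyos, Qiao and Subrahmanyam \cite{IQS18}. Iwamasa, Oki and Soma \cite{IOS24} removed the dependence on the number of paths for complex representations of acyclic quivers, with a cost that is still polynomial in $W$. Murota and Soma \cite{MS26} extended semistability testing to certain quivers with loops. All of these algorithms are sequential.

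Recently Chatterjee, Ghosh, Gurjar, Raj and Thierauf \cite{CGGRT26} proved that bipartite matching and noncommutative rank are in $\mathsf{NC}$; see also Kopparty and Saraf \cite{KS26}. Combined with the reductions above, this computes the value of the discrepancy in $\mathsf{NC}$ for bipartite quivers with polynomially bounded weights. The matrices involved have size polynomial in $W$, so for larger weights this approach needs more than polynomially many processors. We keep the number of processors polynomial for all weights, compute the whole filtration, and find the number of rounds that this requires.

\subsection{The main results}
We compute with \emph{networks} (Definition \ref{network}). In one \emph{round}, a network evaluates in parallel determinants and inverses of field elements that are already known. The inverse of $0$ is taken to be $0$, so a network can test for zero.

\begin{thmx}[Theorem \ref{main}, Corollary \ref{kempf}]\label{A}
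For every field and every finite quiver, the Harder-Narasimhan filtration of $M$ is computed by a uniform deterministic network of size $\ell^{O(1)}$ with
$$O\Big(1+\frac{\log W}{\log \ell}\Big)$$
rounds. If $k$ is algebraically closed and $M$ is unstable, the same holds for a maximally destabilizing one parameter subgroup of $M$.
\end{thmx}

Replacing each determinant by the circuit of \cite{Ber84}, we get $\ell^{O(1)}$ ordinary field operations in depth $O(\log\ell\cdot\log(\ell W))$. For $W=\ell^{O(1)}$ the number of rounds is bounded. In that range the filtration is computable in Boolean $\mathsf{NC}^2$, over $\mathbf Q$ and over any fixed finite field. Over a fixed finite field it stays in $\mathsf{NC}$ for $W=2^{(\log\ell)^{O(1)}}$.

One would like polylogarithmic depth for all weights. Our second result rules this out over infinite fields, and over finite fields unless $\mathsf P=\mathsf{NC}$.

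\begin{thmx}[Theorem \ref{simulation}, Corollary \ref{decision}, Theorem \ref{lower}]\label{B}
\leavevmode
\begin{enumerate}
\item Over any field, the values of all gates of a network of size $s$ with $T$ rounds can be read off from the Harder-Narasimhan filtration of one representation of a bipartite quiver, with $\ell=s^{O(1)}$ and $W=s^{O(T)}$.
\item Over a fixed finite field, semistability with binary weights is $\mathsf P$-complete.
\item Over an infinite field, networks of size $\ell^{O(1)}$ that decide semistability need $\Omega(\log W/\log\ell)$ rounds, even for acyclic quivers.
\end{enumerate}
\end{thmx}

Thus Harder-Narasimhan filtrations with weights $\ell^{O(T)}$ have the same computational power as $O(T)$ rounds of linear algebra. The optimality concerns rounds. In terms of ordinary depth our upper and lower bounds differ by a factor $\log\ell$, as do the known bounds for the determinant. Note also that Theorem \ref{A} counts field operations. Over $\mathbf Q$ the filtration itself can need $W^{\Omega(1)}$ bits (Section \ref{example}).

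The algorithm behind Theorem \ref{A} reads the weights about $\log\ell$ bits at a time. After each reading it enlarges the algebra that acts on a subquotient of $M$. The new operators preserve every nearly optimal subrepresentation, and over the larger algebra the weight can be written with smaller coefficients. The key point (Lemma \ref{enlarge}) is that all the new operators are found at once, from a single witness in an auxiliary module. This step is a linear analogue of the contraction of arcs in Tardos's algorithm \cite{Tar85}, and an approximate form of universal localization \cite{Sch85}. We also show that all slopes can be followed simultaneously, so that searching for them costs only a constant factor in the number of rounds.

\subsection{Outline of the paper}
Section \ref{prelim} fixes the notation for stability and the model of computation. Section \ref{algorithm} constructs the algorithm, and Section \ref{completing} derives Kempf's one parameter subgroups from it. Theorem \ref{B} is proved in Sections \ref{converse} and \ref{example}. The algorithm calls two subroutines for small weights, which are established in Appendix \ref{appendix}. They adapt the folded Wronskian method of \cite{GK16,CGGRT26,KS26} and the division algebra argument of \cite{IQS17}.

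\section{Stability conditions and the model of computation}\label{prelim}

\subsection{Set up}
We identify a representation $M$ with the module $\bigoplus_vM_v$ over the path algebra $kQ$, and write $e_v$ for the projection onto $M_v$. A \emph{weight} $\theta$ assigns a number $\theta(v)$ to each vertex. We put
$$\theta(M)=\sum_v\theta(v)\dim M_v,\qquad \|\theta\|=\max_v|\theta(v)|.$$
The total dimension $\dim$ is the weight whose values are all $1$. The \emph{discrepancy} $\disc(M,\theta)$ is the maximum of $\theta(N)$ over the subrepresentations $N\subseteq M$. We call $N$ \emph{$r$-optimal} if $\theta(N)\geq\disc(M,\theta)-r$, and a \emph{witness} if it is $0$-optimal. A witness $N$ satisfies
\begin{equation}\label{witness}
\theta\geq0\text{ on quotients of }N,\qquad \theta\leq 0\text{ on subrepresentations of }M/N.
\end{equation}
Since $\theta(N+N')+\theta(N\cap N')=\theta(N)+\theta(N')$, there is a smallest witness.

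A \emph{marked algebra} on a vector space $P$ is a unital subalgebra $A\subseteq\End_k(P)$, given by a basis, together with nonzero orthogonal idempotents $\epsilon_i\in A$ whose sum is $1$. Consider the quiver with vertices $i$ and with an arrow $\epsilon_{i'}a\epsilon_i$ for each pair $i,i'$ and each basis element $a$. Every $A$-module $X$ is a representation of this quiver, and its subrepresentations are its submodules. So the notions above apply to $A$-modules, with weights $\psi(X)=\sum_i\psi_i\dim\epsilon_iX$.

\subsection{Slope stability}
A nonzero representation is \emph{semistable} if no nonzero subrepresentation has larger slope $\mu=\Theta/\kappa$. The \emph{Harder-Narasimhan filtration} is the unique chain $0=M_0\subsetneq\dots\subsetneq M_p=M$ whose factors $M_i/M_{i-1}$ are semistable with slopes $\mu_1>\dots>\mu_p$ \cite{HdlP02}. For $N\subseteq M$, let $\gr_iN$ be the image of $N\cap M_i$ in $M_i/M_{i-1}$. Semistability of the factors gives
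\begin{equation}\label{graded}
\Theta(N)\leq\sum_i\mu_i\,\kappa(\gr_iN),
\end{equation}
with equality when $N$ is a term of the filtration. The following consequence is known; compare \cite[Theorem A]{Che21} and \cite{IOS24}.

\begin{lemma}\label{terms}
Let $\lambda\in\mathbf R$, and let $l$ be the number of slopes $\mu_i>\lambda$. Then $M_l$ is a witness for $\Theta-\lambda\kappa$. It is the only one if $\lambda$ is not among the $\mu_i$.
\end{lemma}
\begin{proof}
By \eqref{graded}, $(\Theta-\lambda\kappa)(N)\leq\sum_i(\mu_i-\lambda)\kappa(\gr_iN)\leq(\Theta-\lambda\kappa)(M_l)$. If no $\mu_i$ equals $\lambda$, equality forces $\gr_iN$ to be full for $i\leq l$ and zero for $i>l$. This means $N=M_l$.
\end{proof}

\subsection{Networks}
\begin{definition}\label{network}
A \emph{network with $T$ rounds} is a circuit over $k$ with layers $0,\dots,T$. Layer $0$ holds the inputs and the constants $0,\pm1$. Every other gate is either the determinant of a matrix whose entries are gates of earlier layers, or the inverse of a gate of an earlier layer, where $0^{-1}:=0$. The \emph{size} is the number of gates and wires.
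\end{definition}

Discrete data are written with the bits $0,1\in k$, and subspaces are given by bases. The networks that we construct do not depend on $k$ beyond its characteristic, and they can be generated in logarithmic space. We call a computation \emph{fast} if it takes $O(1)$ rounds and size $\ell^{O(1)}$. A bounded number of fast computations in sequence, or polynomially many in parallel, is again fast.

\begin{lemma}\label{toolbox}
The following are fast on inputs of polynomial size.
\begin{enumerate}
\item Iterated matrix products and characteristic polynomials.
\item Ranks, solutions of linear systems, and bases of kernels, images, sums, intersections and complements.
\item Functions of bits that are computable in logarithmic space. These include comparison, division, and iterated sums and products of binary integers.
\end{enumerate}
In (1) and (2) the entries may be polynomials of polynomial degree in a bounded number of indeterminates. The linear algebra is then over the field of rational functions.
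\end{lemma}
\begin{proof}
These facts are standard. An entry of an iterated product is an entry of the inverse of a unitriangular block matrix, hence a determinant up to sign. The coefficients of a characteristic polynomial are entries of iterated products \cite{Ber84,MV97}. Polynomial entries in an iterated product are handled by substituting commuting nilpotent shift matrices for the indeterminates.

Mulmuley \cite{Mul87} reads the rank from a characteristic polynomial with one more indeterminate. The ranks of the initial segments of a list of vectors select a basis from it, and Cramer's rule gives the rest of (2). For (3), take a power of the transition matrix of the machine; for the arithmetic see \cite{HAB02}. Dimensions that depend on the input cause no difficulty, since we can pad with zeros, or treat polynomially many cases in parallel and select one.
\end{proof}

\section{The algorithm}\label{algorithm}

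In this section we prove the first part of Theorem \ref{A}. We use two subroutines for small weights, whose proofs are in Appendix \ref{appendix}.

\begin{proposition}\label{small}
The smallest witness for an integer weight $\theta$ can be computed fast if the size of the quiver, the dimension of the representation and $\|\theta\|$ are $\ell^{O(1)}$.
\end{proposition}

\begin{proposition}\label{split}
Let $(A,\epsilon_i)$ be a marked algebra on $P$, where $\dim P\leq n$, and let $\varphi$ be an integer weight with $\|\varphi\|=\ell^{O(1)}$. Let $\rho$ range over the values $\varphi(S)/\dim S$ for the composition factors $S$ of $P$. One can compute fast orthogonal idempotents $\epsilon_{i,\rho}\in A$, possibly zero, such that $\sum_\rho\epsilon_{i,\rho}=\epsilon_i$ and
$$\varphi(X)=\sum_{i,\rho}\rho\dim\epsilon_{i,\rho}X\quad\text{for every submodule }X\subseteq P.$$
\end{proposition}

Proposition \ref{small} also finds the smallest subspace of a space $X$ that contains given vectors and is stable under given operators. To see this, put $X$ at a vertex of weight $-1$, with the operators as loops. Add a vertex with space $k$ and weight $\dim X+1$, whose arrows send $1$ to the given vectors. The only witness then has the required subspace at the first vertex. In particular, generating a subalgebra or a two-sided ideal is fast.

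\subsection{Enlarging the algebra}
The next lemma is the main step. Its bound does not involve $\|\varphi\|$.

\begin{lemma}\label{enlarge}
Let $A$ be a marked algebra on $P$, where $\dim P\leq n$. Let $\varphi$ be a weight such that $\varphi\leq3\dim$ on submodules of $P$ and $\varphi(P)\geq-3\dim P$. Let $B/A$ be a witness for $\varphi-3\dim$ in the left $A$-module $\End_k(P)/A$, and let $A'$ be the algebra generated by $B$.
\begin{enumerate}
\item If $N\subseteq P$ is an $A$-submodule and $\varphi\leq2\dim$ on submodules of $P/N$, then $N$ is an $A'$-submodule.
\item Every composition factor $S$ of $P$ over $A'$ satisfies $|\varphi(S)|\leq12n^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $E=\End_k(P)$. A submodule of a direct sum of copies of a module $Y$ has a filtration whose factors are submodules of $Y$. Hence a bound $\varphi\leq c\dim$ on the submodules of $Y$ passes to the submodules of such a sum.

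(1) The natural map $E\to\Hom_k(N,P/N)\simeq(P/N)^{\dim N}$ is $A$-linear and kills $A$. Let $X$ be the image of $B/A$. By \eqref{witness} we have $\varphi(X)\geq3\dim X$, and by hypothesis $\varphi(X)\leq2\dim X$. So $X=0$, which says that $BN\subseteq N$.

(2) Since $E\simeq P^{\dim P}$, we have $\varphi(E)\geq-3n^2$, and $\varphi\leq3n^2$ on submodules of $E$. By \eqref{witness}, $\varphi(E/B)\leq3n^2$. Hence $\varphi(B)\geq-6n^2$, and $\varphi\geq-9n^2$ on all quotients of the $A$-module $B$.

As $1\in B$, the module $S$ is the sum of the $A$-submodules $Bx$, where $x$ runs through a basis of $S$. The partial sums give a filtration with $\dim S$ factors, each a quotient of $B$. Therefore $\varphi(S)\geq-9n^2\dim S$. Applying this to the other composition factors gives $\varphi(S)\leq\varphi(P)+9n^3\leq12n^3$.
\end{proof}

\subsection{Charts}
A chart records what is known about the nearly optimal subrepresentations at a given precision. We put $C=13n^3$.

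\begin{definition}
A \emph{chart of radius $r$} for an integer weight $\theta$ consists of
\begin{itemize}
\item subrepresentations $N_-\subseteq N_+$ of $M$, with quotient $P=N_+/N_-$;
\item a marked algebra $(A,\epsilon_i)$ on $P$ that contains the image of $kQ$, and vertices $v(i)$ such that $e_v=\sum_{v(i)=v}\epsilon_i$ on $P$;
\item a rational weight $\psi$ for $A$ with $\|\psi\|\leq Cr$.
\end{itemize}
Call $N$ \emph{admissible} if $N_-\subseteq N\subseteq N_+$ and $\bar N=N/N_-$ is an $A$-submodule. We require:
\begin{enumerate}
\item[(C1)] every subrepresentation that is $r$-optimal for $\theta$ is admissible;
\item[(C2)] $\theta(N)=\theta(N_-)+\psi(\bar N)$ for every admissible $N$.
\end{enumerate}
\end{definition}

Since witnesses are admissible, a chart estimates the discrepancy:
\begin{equation}\label{estimate}
0\leq\disc(M,\theta)-\theta(N_-)\leq nCr.
\end{equation}
All rational numbers in the statements below are assumed to have $\ell^{O(1)}$ bits. We verify this for our algorithm in the proof of Theorem \ref{main}.

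\begin{proposition}\label{refine}
Suppose we are given a chart of radius $r$ for $\theta$, an integer weight $\theta'=\theta+\eta$ with $\eta\geq0$ or $\eta\leq0$, and a number $r'$ with $1\leq r/r'\leq\ell^{O(1)}$. Assume that every subrepresentation that is $r'$-optimal for $\theta'$ is admissible. Then a chart of radius $r'$ for $\theta'$ can be computed fast.
\end{proposition}
\begin{proof}
Call $N$ \emph{good} if it is $r'$-optimal for $\theta'$. We shrink $P$ twice and then enlarge $A$, keeping every good $N$ admissible. Whenever we replace $P$ by a subquotient over $A$, we move $N_\pm$ accordingly, replace $A$ by its image, and discard the idempotents that become zero. This preserves (C2).

\emph{Step 1: passing from $\theta$ to $\theta'$.} Call $i$ \emph{heavy} if $|\eta(v(i))|>(nC+1)r$. Suppose that $\eta\leq0$. If $N$ is admissible and $\epsilon_i\bar N\neq0$ for a heavy $i$, then
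$$\theta'(N)-\theta'(N_-)<nCr-(nC+1)r=-r,$$
so $N$ is not good. We therefore replace $P$ by the submodule $\bigcap\ker(\epsilon_ia)$, where $i$ is heavy and $a$ runs through a basis of $A$. If $\eta\geq0$, the same comparison with $N_+$ shows that the heavy idempotents kill $P/\bar N$ for good $N$. In that case we replace $P$ by $P/\sum_{i\text{ heavy}}A\epsilon_iP$.

In both cases no heavy index remains. Add $\eta(v(i))$ to each $\psi_i$. Now (C2) holds for $\theta'$, and $\|\psi\|\leq(nC+C+1)r$.

\emph{Step 2: rounding.} Put $\varphi_i=\lfloor\psi_i/r'\rfloor$, so that $\|\varphi\|=\ell^{O(1)}$. If $N$ is good, then $\psi\geq-r'$ on quotients of $\bar N$, and $\psi\leq r'$ on submodules of $P/\bar N$. Since $\psi/r'-\dim\leq\varphi\leq\psi/r'$, we get
\begin{equation}\label{balanced}
\varphi\geq-2\dim\text{ on quotients of }\bar N,\qquad\varphi\leq2\dim\text{ on submodules of }P/\bar N.
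\end{equation}
Use Proposition \ref{small} to compute witnesses $P_-$ for $\varphi-3\dim$ and $P_+$ for $\varphi+3\dim$ in the $A$-module $P$. By \eqref{witness} and \eqref{balanced}, the image $X$ of $P_-$ in $P/\bar N$ satisfies $3\dim X\leq\varphi(X)\leq2\dim X$. The image $Y$ of $\bar N$ in $P/P_+$ satisfies $-2\dim Y\leq\varphi(Y)\leq-3\dim Y$. Hence $P_-\subseteq\bar N\subseteq P_+$ for every good $N$, and a good $N$ exists. Replace $P$ by $P_+/P_-$. By \eqref{witness} it now satisfies the hypotheses of Lemma \ref{enlarge}, and \eqref{balanced} still holds.

\emph{Step 3: enlarging $A$.} Compute $B$ and $A'$ of Lemma \ref{enlarge} with Proposition \ref{small}. By \eqref{balanced} and part (1) of the lemma, every good $\bar N$ is an $A'$-submodule. This gives (C1).

\emph{Step 4: rewriting the weight.} Apply Proposition \ref{split} to $(A',\epsilon_i)$ and $\varphi$. Mark $A'$ with the nonzero $\epsilon_{i,\rho}$, and set
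\begin{equation}\label{newweight}
\psi'_{i,\rho}=(\psi_i-r'\varphi_i)+r'\rho .
\end{equation}
Then $\psi'=\psi$ on $A'$-submodules, which gives (C2). Part (2) of Lemma \ref{enlarge} shows that $|\rho|\leq12n^3$. Thus $\|\psi'\|\leq Cr'$.
\end{proof}

\subsection{Following all slopes at once}
The slopes $\mu_i$ lie in $[-W,W]$ and have denominators at most $nW$. Any two of them therefore differ by at least $(nW)^{-2}$. Let $L$ be the power of two with $2(nW)^2<L\leq4(nW)^2$. For the integers $j$ in $J_0=[-L^2,L^2]$, put
$$\theta_j=L\Theta-(2j+1)\kappa,\qquad D(j)=\disc(M,\theta_j).$$
The numbers $(2j+1)/L$ avoid all the $\mu_i$. They meet every gap between consecutive slopes, and they extend beyond $[-W,W]$ on both sides. By Lemma \ref{terms}, each $\theta_j$ has a unique witness $M(j)$. The $M(j)$ decrease weakly with $j$, and they run through all terms of the Harder-Narasimhan filtration.

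The function $D$ is convex, being a maximum of affine functions of $j$. For an integer interval $J=[a,b]\subseteq J_0$ of length $|J|=b-a>0$, let $D_J$ be the affine function that agrees with $D$ at $a$ and $b$. Put
$$\beta(J)=\max_{j\in J}\big(D_J(j)-D(j)\big).$$
By convexity, $\beta$ does not increase when we pass to a subinterval. If $M(a)=M(b)$, then $D$ is affine on $J$ and $\beta(J)=0$.

\begin{definition}
An \emph{atlas of radius $r$} is a set $G\subseteq J_0$ of at most $2+3n\log_2|J_0|$ integers, including both ends of $J_0$, together with a chart of radius $r$ for each $\theta_g$ with $g\in G$. The intervals between consecutive points of $G$ are its \emph{cells}. We require $\beta(J)\leq r/4$ for every cell $J$.
\end{definition}

\begin{lemma}\label{query}
Consider an atlas of radius $r$. Let $j\in J_0$, and let $g$ be a nearest point of $G$. Every $N$ that is $r/4$-optimal for $\theta_j$ is $r$-optimal for $\theta_g$. Consequently, if $4\leq r/r'\leq\ell^{O(1)}$, a chart of radius $r'$ for $\theta_j$ can be computed fast.
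\end{lemma}
\begin{proof}
Write $j=(1-t)g+tg'$, where $g,g'$ are the ends of a cell $J$ and $0\leq t\leq\frac12$. Then
$$(1-t)\big(D(g)-\theta_g(N)\big)+t\big(D(g')-\theta_{g'}(N)\big)=D_J(j)-\theta_j(N)\leq\frac r4+\frac r4.$$
Both terms on the left are nonnegative, so $D(g)-\theta_g(N)\leq r$. The difference $\theta_j-\theta_g$ is a multiple of $\kappa$, so Proposition \ref{refine} applies to the chart at $g$.
\end{proof}

Let $\sigma$ be the power of two with $4\ell\leq\sigma<8\ell$.

\begin{proposition}\label{atlas}
An atlas of radius $r'=r/\sigma$ can be computed fast from an atlas of radius $r$.
\end{proposition}
\begin{proof}
Call an integer interval \emph{dyadic} if it arises from $J_0$ by repeated bisection. A dyadic interval $J$ is a \emph{candidate} if $|J|\geq2$ and its distance from $G$ is at most $\sigma|J|$. There are $O(\sigma|G|\log L)$ candidates.

We first show that every other dyadic $J$ has $\beta(J)\leq r'/4$. This is clear if $|J|=1$. Otherwise $J$ lies in a cell $I$, at distance $\delta>\sigma|J|$ from the nearer end. The function $f=D_I-D$ is concave on $I$ with values in $[0,r/4]$. Its increments on $J$ therefore have absolute value at most $r/(4\delta)$. Hence
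$$\beta(J)\leq\max_Jf-\min_Jf\leq\frac{r|J|}{4\delta}<\frac{r'}4.$$

For a candidate $J$, let $\beta_0(J)$ be the value of $D_J-D$ at the midpoint. Concavity gives $\beta(J)/2\leq\beta_0(J)\leq\beta(J)$. Let $r''$ be the largest power of two not exceeding $r'/(16nC)$. Using Lemma \ref{query}, compute in parallel charts of radius $r''$ at the ends and midpoints of all candidates. By \eqref{estimate} they give lower estimates of $D$ with error at most $r'/16$. So they give estimates of $\beta_0(J)$ with error at most $r'/16$. \emph{Select} $J$ if its estimate exceeds $r'/16$. Then every selected interval has $\beta>0$, and every dyadic interval that is not selected has $\beta\leq r'/4$.

Let $G'$ consist of the ends of $J_0$ and the ends and midpoints of the selected intervals. The dimension of $M(j)$ drops across each selected interval, so at most $n$ intervals of each length are selected. Thus $|G'|\leq2+3n\log_2|J_0|$.

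Given a cell of $G'$, take a unit interval in it. Let $J$ be the largest dyadic interval that contains this unit interval and is not selected. Either $J=J_0$ or the parent of $J$ is selected, so both ends of $J$ belong to $G'$. The cell is therefore contained in $J$, and has $\beta\leq r'/4$. Finally, Lemma \ref{query} supplies charts of radius $r'$ at all points of $G'$.
\end{proof}

To start, let $r_0$ be the least power of two with $r_0\geq4n\max_j\|\theta_j\|$. Since $0\leq D\leq r_0/4$, the two ends of $J_0$ carry an atlas of radius $r_0$. Its charts have $N_-=0$, $N_+=M$ and $\psi=\theta_g$, and $A$ is the image of $kQ$ marked by the nonzero $e_v$.

\begin{algorithm}[H]
\caption{The Harder-Narasimhan filtration in parallel}\label{alg}
\begin{algorithmic}
\State $r\gets r_0$; form the initial atlas
\While{$nCr\geq1$}
\State replace the atlas by one of radius $r/\sigma$ \Comment{Proposition \ref{atlas}}
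\State $r\gets r/\sigma$
\EndWhile
\State \Return the distinct subrepresentations $N_-$ of the charts, ordered by dimension
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{main}
Algorithm \ref{alg} returns the Harder-Narasimhan filtration of $M$. It is carried out by a network of size $\ell^{O(1)}$ with $O(1+\log W/\log\ell)$ rounds.
\end{theorem}
\begin{proof}
At the end $nCr<1$. Since $\theta_g$ takes integer values, \eqref{estimate} shows that the chart at $g$ has $N_-=M(g)$. By Lemma \ref{query}, each $M(j)$ is $r$-optimal for some $\theta_g$ with $g\in G$. As $r<1$, it equals $M(g)$. So the output consists of exactly the terms of the filtration.

We have $r_0=(nW)^{O(1)}$, so the loop runs $O(\log(nW)/\log\sigma+1)=O(1+\log W/\log\ell)$ times. It remains to check that the size of an atlas stays below one fixed polynomial in $\ell$. An atlas has $O(n\log(nW))$ charts. Each chart has at most $n$ idempotents, and its algebra has a basis of at most $n^2$ matrices of size at most $n$. All radii that occur are powers of two between $r_0$ and a smallest one $r_{\min}<1$, with $1/r_{\min}=\ell^{O(1)}$. By \eqref{newweight} and induction, all coefficients $\psi_i$ are integer multiples of $r_{\min}/n!$. They are at most $Cr_0$ in absolute value, so they have $O(\ell\log\ell)$ bits. Hence every pass through the loop is fast, with the same constants.
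\end{proof}

\section{Completing Theorem \ref{A}}\label{completing}

Let $k$ be algebraically closed, let $M$ be unstable, and put $\theta=\kappa(M)\Theta-\Theta(M)\kappa$. We use the setting of \cite{Kin94} and \cite[Section 4]{Che21}. A one parameter subgroup $\lambda$ of $\prod_v\GL(M_v)$ is a grading of the spaces $M_v$, say with degrees $\Gamma_1>\dots>\Gamma_q$. Let $N_j$ be the sum of the first $j$ graded pieces. Then $\lambda$ has a limit at $M$ exactly when all the $N_j$ are subrepresentations. Put
$$\langle\chi_\theta,\lambda\rangle=\sum_j\Gamma_j\,\theta(N_j/N_{j-1}),\qquad\|\lambda\|^2=\sum_j\Gamma_j^2\,\kappa(N_j/N_{j-1}).$$
Following Kempf \cite{Kem78}, $\lambda$ is \emph{maximally destabilizing} if it maximizes $\langle\chi_\theta,\lambda\rangle/\|\lambda\|$ among the nontrivial one parameter subgroups with a limit at $M$. The description of such a $\lambda$ used below is due to Zamora \cite{Zam14}. We include its short proof, which does not need acyclicity.

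\begin{corollary}\label{kempf}
A maximally destabilizing one parameter subgroup can be computed fast from the Harder-Narasimhan filtration.
\end{corollary}
\begin{proof}
Put $u_i=\kappa(M)\mu_i-\Theta(M)$. By \eqref{graded}, $\theta(N)\leq\sum_iu_i\kappa(\gr_iN)$, with equality for $N=M$. Let $\lambda$ have a limit at $M$, and put $\kappa_{ij}=\kappa(\gr_iN_j)-\kappa(\gr_iN_{j-1})\geq0$. Summation by parts and the Cauchy-Schwarz inequality give
$$\langle\chi_\theta,\lambda\rangle\leq\sum_{i,j}u_i\Gamma_j\kappa_{ij}\leq\|\lambda\|\Big(\sum_iu_i^2\,\kappa(M_i/M_{i-1})\Big)^{1/2}.$$
Equality holds for $N_i=M_i$ and the integers $\Gamma_i=u_i\prod_l\kappa(M_l/M_{l-1})$. These integers, and complements to $(M_{i-1})_v$ in $(M_i)_v$, are computed by Lemma \ref{toolbox}.
\end{proof}

\section{From networks to filtrations}\label{converse}

We now prove the first two parts of Theorem \ref{B}, with $\kappa=\dim$. A field element $a$ is encoded by the line $\Lambda(a)=k\cdot(1,a)\subseteq k^2$. Geometrically decreasing weights force the gates to be evaluated in order, as the capacities do in the proof that maximum flow is $\mathsf P$-complete \cite{GSS82}.

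\begin{theorem}\label{simulation}
From a network of size $s$ with $T\geq1$ rounds one can construct, in logarithmic space, a bipartite quiver, a weight $\Theta$ and a representation $M$ with $\ell=s^{O(1)}$ and $W=s^{O(T)}$, with the following properties. Every matrix entry of $M$ is $0$, $\pm1$ or an input of the network. The weight $\Theta$ has a unique witness $N^*$, which is a term of the Harder-Narasimhan filtration. For every gate $g$, with value $a_g$, there is a vertex $y_g$ with $N^*_{y_g}=\Lambda(a_g)$.
\end{theorem}
\begin{proof}
Each gate $g$ gets a source $x_g$ and a sink $y_g$, with $M_{y_g}=k^2$. There is one \emph{output} arrow $x_g\to y_g$, and there are \emph{test} arrows $x_g\to y_h$ for some gates $h$ of earlier layers. Let $N^*_{x_g}$ be the space of vectors that every test arrow sends into the corresponding $\Lambda(a_h)$. We arrange that the output arrow maps $N^*_{x_g}$ onto $N^*_{y_g}:=\Lambda(a_g)$.

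\emph{Layer $0$.} Take $M_{x_g}=k$, no tests, and the output $1\mapsto(1,a_g)$.

\emph{The inverse of a gate $h$.} Take $M_{x_g}=k^4$ with coordinates $z,w,u,u'$. The tests are $(z,w)$, $(w,u)$ and $(u',0)$, all with target $y_h$. The output is $(u+u',w)$. If $a_h\neq0$, the tests say that $z=w/a_h$, $u=a_hw$ and $u'=0$, so the image is $\Lambda(a_h^{-1})$. If $a_h=0$, they say that $w=u=0$, so the image is $\Lambda(0)$.

\emph{A determinant.} By \cite{MV97}, the determinant has an explicit branching program of polynomial size. This is an acyclic graph with a start and an end, whose edges are labelled by matrix entries or by $\pm1$. The determinant is the sum, over the paths from start to end, of the products of the labels. Give $M_{x_g}$ a coordinate $u$ and a coordinate $z_e$ for each edge $e$. Put $u_{\rm start}=u$. For any other node $\alpha$, let $u_\alpha$ be the sum of the $z_e$ over the edges entering $\alpha$. An edge $e$ that leaves $\alpha$ and is labelled by the gate $h$ gives the test $(u_\alpha,z_e)$ with target $y_h$. The output is $(u,u_{\rm end})$. The tests say that $z_e=a_hu_\alpha$. They determine all coordinates from $u$ and give $u_{\rm end}=a_gu$.

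Group the vertices into classes, in this order: the sources of layer $0$, the sinks of layer $0$, the sources of layer $1$, and so on. Let $R$ be the least power of two that exceeds the total dimension of $M$ on each class. For $g$ in layer $i$, put
$$\Theta(x_g)=R^{2(T-i)+1},\qquad\Theta(y_g)=-R^{2(T-i)}.$$
Let $N\neq N^*$ be a subrepresentation, and consider the first class on which the two differ. If it consists of sources, the test arrows show that $N\subseteq N^*$ on it. If it consists of sinks, the output arrows show that $N\supseteq N^*$ on it. If the weight of this class is $\pm R^c$, then $N$ loses at least $R^c$ there. On the later classes it gains at most $\sum_{c'<c}(R-1)R^{c'}<R^c$. So $N^*$ is the only witness, and by Lemma \ref{terms} it is a term of the filtration.
\end{proof}

\begin{corollary}\label{decision}
Suppose that the network has no inversions, and let $g$ be a gate and $b\in k$. Within the same bounds one can construct a representation of an acyclic quiver that is semistable if and only if $a_g\neq b$. Its weights do not depend on $b$ or on the inputs. In particular, semistability over a fixed finite field is $\mathsf P$-complete.
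\end{corollary}
\begin{proof}
Double all weights. As there are no inversions, $N^*$ has dimension one at every vertex. So the discrepancy is the known number $D_0=\sum_v\Theta(v)$. Add a source with space $k$ and weight $1$, with an arrow $1\mapsto(1,b)$ to $y_g$. Call the result $M'$. Any departure from $N^*$ loses at least $2$. Hence $\disc(M',\Theta)$ is $D_0+1$ if $b=a_g$, and $D_0$ otherwise.

Next add a sink with space $k$ and weight $-D_0$, with one arrow into it for each coordinate function on $M'$. Add also a source with space $k$, with one arrow out of it for each basis vector of $M'$. Choose its weight so that the total weight is $0$. A nonzero proper subrepresentation is full at this sink and zero at this source. The weights of such subrepresentations are thus the numbers $\Theta(N)-D_0$ for $N\subseteq M'$. This proves the first claim.

A \textsc{nand} gate is the determinant $\det\left(\begin{smallmatrix}1&a\\a'&1\end{smallmatrix}\right)$. So the circuit value problem reduces to semistability in logarithmic space. Membership in $\mathsf P$ follows from Theorem \ref{main}.
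\end{proof}

\section{A short example}\label{example}

Apply the construction of Theorem \ref{simulation} to $m$ successive squarings of an input $a$, using a path with two edges as the branching program for a square. The result has
$$M_{x_0}=k,\qquad M_{x_i}=k^3\ \ (1\leq i\leq m),\qquad M_{y_i}=k^2\ \ (0\leq i\leq m).$$
The arrow $x_0\to y_0$ sends $1$ to $(1,a)$. Two arrows $x_i\to y_{i-1}$ send $(u,z,w)$ to $(u,z)$ and to $(z,w)$, and one arrow $x_i\to y_i$ sends it to $(u,w)$. Here $R=4$, so $W=4^{2m+1}$. One term of the Harder-Narasimhan filtration has the line $\Lambda(a^{2^m})$ at $y_m$. For $k=\mathbf Q$ and $a=2$, any basis of this line needs at least $2^m=W^{\Omega(1)}$ bits.

The proof of Corollary \ref{decision} turns $M$ into a representation $M(a,b)$ of an acyclic quiver, with $\ell=O(m)$ and $W=2^{O(m)}$. It is semistable exactly when $b\neq a^{2^m}$. We now apply the classical degree argument for parallel time \cite{Kun76}.

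\begin{theorem}\label{lower}
Let $k$ be infinite. If a network of size $s$ with $T$ rounds decides the semistability of $M(a,b)$ for all $a,b\in k$, then $T\log_2s\geq m$. This remains true if the network may use arbitrary constants from $k$.
\end{theorem}
\begin{proof}
Run the network over the field $k(a,b)$, treating $a,b$ as indeterminates. We claim that each gate of layer $i$ is a quotient of two polynomials of degree at most $s^i$. Inversion does not raise the degrees. A determinant has at most $s$ entries and has degree at most one in each. Using the product of their denominators as a common denominator therefore multiplies the bound by at most $s$. This proves the claim.

Let $Z$ be the product of all the nonzero numerators and denominators. At a point of $k^2$ where $Z\neq0$, the value of every gate is the specialization of its value in $k(a,b)$. The output is $1$ wherever $Z\cdot(b-a^{2^m})\neq0$. As $k$ is infinite, the output over $k(a,b)$ is the constant $1$. But the output is $0$ at every point $(a,a^{2^m})$, so $Z$ vanishes at all of these points. The irreducible polynomial $b-a^{2^m}$ thus divides one of the factors of $Z$, and $s^T\geq2^m$.
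\end{proof}

Adding isolated vertices increases $\ell$ as much as we like without changing $W$. So for $s=\ell^{O(1)}$ we obtain $T=\Omega(\log W/\log\ell)$ in all ranges of the parameters, which completes Theorem \ref{B}. For circuits whose gates are sums and products of two elements and inversions, the same proof gives depth at least $m=\Omega(\log W)$, regardless of size.

\appendix
\section{Linear algebra for small weights}\label{appendix}

Here we prove Propositions \ref{small} and \ref{split}. We construct an explicit matrix whose nullity is a fixed multiple of the discrepancy. Formulas of this kind for generic matrices go back to \cite{CB96,Fei19}. The passage to explicit matrices follows the method of \cite{CGGRT26,KS26}; see also \cite{Ope26} for related explicit substitutions. We give full proofs because we need witnesses, arbitrary quivers and fields, and a bounded number of rounds.

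\subsection{Preliminaries}
Let $V$ be a $k$-space of dimension at most $\nu$, and let $p_j\colon V\to V_j$ be linear maps for $1\leq j\leq m$. Let $q$ be an indeterminate. The first lemma is a form of the folded Wronskian bound of \cite{GK16}.

\begin{lemma}\label{wronskian}
Let $I_1,\dots,I_m$ be disjoint sets of consecutive nonnegative integers, and let $\delta$ be an integer. Suppose that $\sum_j\#I_j\cdot\dim p_jU\geq\delta\dim U$ for all subspaces $U\subseteq V$. Then the polynomials $f\in V\otimes k(q)[x]$ with
$$\deg f<\delta,\qquad p_jf(q^i)=0\quad(1\leq j\leq m,\ i\in I_j)$$
form a $k(q)$-space of dimension at most $m\nu\dim V$.
\end{lemma}
\begin{proof}
It suffices to show that a nonzero solution $f$ has degree at least $\delta-m\nu$. A solution is then determined by its coefficients in the $m\nu$ highest degrees below $\delta$.

Let $\tilde U$ be the $k(q)$-span of the coefficients of $f$, and put $r=\dim\tilde U$ and $r_j=\dim p_j\tilde U$. The $k[q]$-module $\tilde U\cap V[q]$ is a direct summand of $V[q]$. Setting $q=0$ in a basis of it gives a subspace $U\subseteq V$ of dimension $r$ with $\dim p_jU\leq r_j$. Hence $\sum_j\#I_j\cdot r_j\geq\delta r$.

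In a basis of $\tilde U$ the coordinates of $f$ are linearly independent. We can therefore choose the basis so that they have distinct degrees $d_1,\dots,d_r$. The polynomial
$$\Delta(x)=\det\big(f(x),f(qx),\dots,f(q^{r-1}x)\big)$$
has degree at most $r\deg f$. It is nonzero, since its coefficient in degree $\sum d_a$ is a nonzero multiple of the Vandermonde determinant of the $q^{d_a}$. If $i,\dots,i+r-1\in I_j$, then at $x=q^i$ all columns lie in $\tilde U\cap\ker p_j$. So $\Delta$ vanishes there to order at least $r_j$. Counting zeros gives
$$r\deg f\geq\sum_j(\#I_j-r)r_j\geq\delta r-mr^2.\qedhere$$
\end{proof}

Fix integers $w_0\geq1$ and $w_1,\dots,w_m\geq0$, and for $U\subseteq V$ put
$$\Phi(U)=w_0\dim U-\sum_jw_j\dim p_jU.$$
Let $d$ be the least prime larger than $m\nu^2$ that differs from the characteristic of $k$. Put $c=d(d-1)$ and $K=k(q,y,z)$, where $y,z$ are further indeterminates.

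\begin{lemma}\label{nullity}
There are matrices $X_j$ of size $cw_j\times cw_0$ over $\mathbf Z[q,y,z]$, independent of $V$ and of the maps $p_j$, such that the kernel of
$$F=(X_j\otimes p_j)_j\colon K^{cw_0}\otimes V\longrightarrow\bigoplus_jK^{cw_j}\otimes p_jV$$
has dimension $c\max_U\Phi(U)$. If $m$, $\nu$ and all $w_j$ are $\ell^{O(1)}$, the $X_j$ have polynomial degree and can be computed fast.
\end{lemma}
\begin{proof}
\emph{Step 1: an approximate formula.} Let $I_1,\dots,I_m$ be successive blocks of nonnegative integers with $\#I_j=dw_j$. Let $I$ be their union, and put $\delta=dw_0$. Let $Y_j=(q^{ie})$, where $i\in I_j$ and $0\leq e<\delta$. Then $E=(Y_j\otimes p_j)_j$ is the map $f\mapsto(p_jf(q^i))$ on polynomials of degree less than $\delta$. Fix a maximizer $U_0$ of $\Phi$. We claim that
\begin{equation}\label{approx}
\dim\ker E\leq d\Phi(U_0)+m\nu^2<d\Phi(U_0)+d.
\end{equation}

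The inequalities $\Phi(U)\leq\Phi(U_0)$ for $U\supseteq U_0$ are the hypothesis of Lemma \ref{wronskian} for the induced maps $V/U_0\to V_j/p_jU_0$. So the image of $\ker E$ modulo $U_0$ has dimension at most $m\nu\dim(V/U_0)$.

Let $E_0$ be the restriction of $E$ to polynomials with coefficients in $U_0$, with target $\bigoplus_j(p_jU_0\otimes k(q))^{I_j}$. The dimension of its source minus that of its target is $d\Phi(U_0)$. For \eqref{approx} it therefore suffices to bound the dimension of its cokernel by $m\nu\dim U_0$.

A functional on the cokernel is a family of $\xi_i\in U_0^\vee\otimes k(q)$, for $i\in I$, with two properties. First, $\xi_i$ kills $L_j=U_0\cap\ker p_j$ when $i\in I_j$. Second, $\sum_iq^{ie}\xi_i=0$ for $0\leq e<\delta$. Let $g$ be the polynomial of degree less than $\#I$ with $g(q^i)=\xi_i\prod_{i'\neq i}(q^i-q^{i'})$. If $g\neq0$ and $e=\#I-1-\deg g$, Lagrange's formula shows that $\sum_iq^{ie}\xi_i$ is the leading coefficient of $g$. Hence $\deg g<\#I-\delta$.

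Now apply Lemma \ref{wronskian} to $g$, with the restriction maps $p'_j\colon U_0^\vee\to L_j^\vee$ and the degree bound $\#I-\delta$. For $U\subseteq U_0$ we have $\dim p_j'U^\perp=\dim U^\perp-\dim p_jU_0+\dim p_jU$. It follows that
$$\sum_j\#I_j\cdot\dim p'_jU^\perp-(\#I-\delta)\dim U^\perp=d\big(\Phi(U_0)-\Phi(U)\big)\geq0.$$
So the hypothesis of the lemma holds, and \eqref{approx} follows.

\emph{Step 2: removing the error.} As in the regularity lemma of \cite{IQS17}, we pass to a cyclic division algebra. Let $\zeta\in\bar k$ be a primitive $d$-th root of unity. Let $R=\operatorname{diag}(1,\zeta,\dots,\zeta^{d-1})$, and let $S$ be the cyclic shift matrix of size $d$. Cut $Y_j$ into blocks of size $d\times d$, and form $\tilde Y_j$ by replacing each block $Y$ with
$$\tilde Y=\sum_{0\leq a,b<d}\tr\big(Y(R^aS^b)^{-1}\big)\,y^az^bR^aS^b.$$
The $R^aS^b$ form a basis of the $d\times d$ matrices, whose dual basis under the trace pairing is $(R^aS^b)^{-1}/d$. So $\tilde Y$ becomes $dY$ at $y=z=1$.

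The $\bar k(q)$-algebra generated by $yR$ and $zS$ has the basis $y^az^bR^aS^b$, with $a,b\geq0$. Comparing leading terms shows that it is a domain. It is finite over the central subring $\bar k(q)[y^d,z^d]$. Inverting the nonzero elements of that subring thus gives a division ring of $d\times d$ matrices. The map $\tilde E=(\tilde Y_j\otimes p_j)_j$ is a matrix over this division ring. By Gaussian elimination, its nullity over $\bar k(q,y,z)$ is a multiple of $d$.

This nullity is less than $d\Phi(U_0)+d$, by \eqref{approx} and specialization at $y=z=1$. It is at least $d\Phi(U_0)$, by restricting to $U_0$ and counting dimensions. So it equals $d\Phi(U_0)$.

\emph{Step 3: removing $\zeta$.} The entries of $\tilde Y_j$ are explicit integer polynomials in $\zeta,q,y,z$, and the same polynomials serve for every choice of $\zeta$. Define $X_j$ by substituting for $\zeta$ the companion matrix of $1+x+\dots+x^{d-1}$. Over $\bar k$ this companion matrix is diagonalizable, with the primitive $d$-th roots of unity as eigenvalues. So $F$ becomes a direct sum of $d-1$ maps of nullity $d\Phi(U_0)$. The last assertion follows from the formulas and Lemma \ref{toolbox}.
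\end{proof}

\subsection{Computing witnesses}
Let $M$ be a representation of a quiver $Q$, of dimension at most $n$. Let $\theta$ be an integer weight, and put $\omega=\|\theta\|+1$ and $\Omega=2n\omega+1$. On $V=M\oplus M$ consider the $b=|Q_0|+|Q_1|+2$ idempotents
$$\pi=\begin{pmatrix}1&0\\1&0\end{pmatrix},\qquad\pi=\begin{pmatrix}1&g\\0&0\end{pmatrix}\quad\big(g\in\{0\}\cup\{e_v\}_{v\in Q_0}\cup Q_1\big).$$
The algebra they generate contains the four matrix units. Their common invariant subspaces are therefore the spaces $N\oplus N$ with $N$ a subrepresentation.

As maps $p_j$ we take every $\pi$ and every $1-\pi$, with $w_j=\Omega$, and every $e_v\oplus e_v$, with $w_j=\omega-\theta(v)$. We put $w_0=b\Omega+\omega$ and $\nu=2n$. For any subspace $U$ we have $\dim\pi U+\dim(1-\pi)U\geq\dim U$, with equality exactly when $\pi U\subseteq U$. Consequently
\begin{equation}\label{penalty}
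\Phi(N\oplus N)=2\theta(N),\qquad\Phi(U)\leq2n\omega-\Omega<0\ \text{ for all other }U.
\end{equation}

\begin{proof}[Proof of Proposition \ref{small}]
Form the map $F$ of Lemma \ref{nullity}, and let $U$ be the smallest subspace of $V$ with $\ker F\subseteq K^{cw_0}\otimes U$. It is spanned by the coefficients of a polynomial basis of $\ker F$, so it can be computed fast. We claim that $U=N_0\oplus N_0$, where $N_0$ is the smallest witness.

Let $U'\subseteq V$ be any subspace. Apply Lemma \ref{nullity} to the restrictions of the $p_j$ to $U'$, and compare dimensions. This shows that $\ker F\subseteq K^{cw_0}\otimes U'$ if and only if $U'$ contains a maximizer of $\Phi$. By \eqref{penalty} the maximizers are the spaces $N\oplus N$ with $N$ a witness. The claim follows.
\end{proof}

\subsection{Separating composition factors}
The $p_j$ above are $2\times2$ matrices over the path algebra. Hence
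$$H_\theta=\sum_jX_j^{\mathsf T}X_j\otimes p_j$$
is a square matrix over $kQ[q,y,z]$. We say that it is invertible on a representation $S$ if the operator it induces on $K^{cw_0}\otimes(S\oplus S)$ is invertible.

\begin{lemma}\label{square}
Let $S$ be a simple representation of dimension at most $n$. Then $H_\theta\oplus H_{-\theta}$ is invertible on $S$ if and only if $\theta(S)=0$.
\end{lemma}
\begin{proof}
Put $V=S\oplus S$. Since $p_j^2=p_j$, we have $H_\theta=F'F$, where $F'$ is the row of blocks $X_j^{\mathsf T}\otimes p_j$. If $\theta(S)>0$, then $F$ has a kernel, so $H_\theta$ is singular. In the same way $H_{-\theta}$ is singular if $\theta(S)<0$.

Suppose that $\theta(S)=0$. Then $\max\Phi=\Phi(V)=0$, so $F$ is a bijection onto $\bigoplus_jK^{cw_j}\otimes p_jV$. The transposed idempotents $\pi^{\mathsf T}$ have only the common invariant subspaces $0$ and $V^\vee$. The argument for \eqref{penalty} therefore gives $\max\Phi=0$ for the maps $p_j^{\mathsf T}$ as well. By Lemma \ref{nullity}, $(X_j\otimes p_j^{\mathsf T})_j$ is injective, so its transpose $F'$ is surjective. As $p_j^2=p_j$, it remains surjective on $\bigoplus_jK^{cw_j}\otimes p_jV$. Thus $H_\theta$ is invertible, and so is $H_{-\theta}$.
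\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Since $P$ is faithful, every simple $A$-module $S$ is a composition factor of $P$. Write $\rho(S)=\varphi(S)/\dim S$. Let $\rho=\alpha/\gamma$ run through all reduced fractions with $1\leq\gamma\leq n$ and $|\alpha|\leq n\|\varphi\|$. There are polynomially many, and they include every $\rho(S)$.

For each $\rho$, form $h=H_\theta\oplus H_{-\theta}$ with $\theta=\gamma\varphi-\alpha\dim$. This is a matrix over $A[q,y,z]$. Write its characteristic polynomial on $P$ as $\tau^e\chi(\tau)$ with $\chi(0)\neq0$, so that $h^e\chi(h)=0$. If $h$ is invertible on $S$, then $\chi(h)$ vanishes on $S$. Otherwise $\chi(h)$ acts on the nonzero kernel of $h$ as the scalar $\chi(0)$. Let $\mathfrak a_\rho\subseteq A$ be the two-sided ideal generated by the coefficients of the entries of $\chi(h)$. By Lemma \ref{square},
$$\mathfrak a_\rho S=0\iff\rho(S)=\rho.$$

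No simple module is killed by two of these ideals, so they are pairwise comaximal. By the Chinese remainder theorem there is $a_\rho\in A$ that is $1$ modulo $\mathfrak a_\rho$ and $0$ modulo the other ideals. We find it by solving a linear system. Put
$$f_{i,\rho}=(\epsilon_ia_\rho\epsilon_i)^n,\qquad u=\sum_{i,\rho}f_{i,\rho}.$$
On a composition factor $S$, the element $f_{i,\rho}$ acts as $\epsilon_i$ if $\rho(S)=\rho$, and as $0$ otherwise. Hence $u$ is unipotent, and we may define $\epsilon_{i,\rho}=f_{i,\rho}u^{-1}\in A$.

As $f_{i,\rho}$ is an $n$-th power, its rank is the number of its nonzero eigenvalues. This number is the sum of $\dim\epsilon_iS$ over the composition factors with $\rho(S)=\rho$, counted with multiplicity. In particular $\epsilon_{i,\rho}=0$ unless $\rho$ is some $\rho(S)$. The $\epsilon_{i,\rho}$ sum to $1$ and their ranks sum to $\dim P$, so they are orthogonal idempotents. From $\sum_\rho f_{i,\rho}=\epsilon_iu$ we get $\sum_\rho\epsilon_{i,\rho}=\epsilon_i$.

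Finally, $\sum_{i,\rho}\rho\dim\epsilon_{i,\rho}S=\rho(S)\dim S=\varphi(S)$ for every simple $S$. Both sides are additive in exact sequences, so the required formula holds for all submodules of $P$. All values of $\rho$ are treated in parallel, and every step is fast.
\end{proof}

\end{document}
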